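# Quasi-isometric rigidity of curve complexes and mapping class groups of nonorientable surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let N be a nonorientable surface of genus g with n punctures, where g+n ≥ 5. We prove that every quasi-isometry of the curve complex of N, and every quasi-isometry of the mapping class group of N, is at bounded distance from a mapping class. Along the way we show that the curve complex is one-ended with path-connected Gromov boundary, and we determine the automorphisms of the graph of two-sided curves in every genus.

## 1. Introduction

Write N_{g,n} and S_{g,n} for the nonorientable and orientable surfaces of genus g with n punctures. Let Mod(Σ) be the group of isotopy classes of all homeomorphisms of a surface Σ. Let 𝒞(Σ) be its curve graph, and 𝒯(Σ) the subgraph spanned by two-sided curves.

### Previous results

Ivanov, Korkmaz and Luo [Iv, K99, Lu] proved that automorphisms of curve complexes of orientable surfaces come from homeomorphisms, with a few small exceptions. Atalan [At] proved this for N_{g,n} with g odd and g+n ≥ 6. Atalan and Korkmaz [AK] then proved:

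> **Theorem (Atalan–Korkmaz).** If g+n ≥ 5, the natural map Mod(N_{g,n}) → Aut 𝒞(N_{g,n}) is an isomorphism.

Later work gives finite rigid sets and exhaustions by them [IK, HH]. For g ≥ 5, the automorphisms of Mod(N) are known [AS], as are the automorphisms of 𝒯(N) and the abstract commensurator [IP1, IP2].

For orientable surfaces, rigidity holds in a much stronger, coarse form. Hamenstädt [Ha] and Behrstock–Kleiner–Minsky–Mosher [BKMM] proved quasi-isometric rigidity of the mapping class group; see also [Bo18, BHS21]. Rafi and Schleimer [RS] deduced quasi-isometric rigidity of the curve complex, using Gabai's theorem [Ga] that its boundary is connected.

For nonorientable surfaces, 𝒞(N) is known to be hyperbolic [BF, MS]. The curve graph, mapping class group and pants graph embed quasi-isometrically in those of the orientation cover [MS, KK, SSS]. To my knowledge, quasi-isometric rigidity was not known for 𝒞(N) or for Mod(N).

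### New results

In Theorems A, B, D, E and Corollary C, **N = N_{g,n} with g+n ≥ 5**, that is, χ(N) ≤ −3. In Theorems A and B, Σ is any connected finite-type surface with χ(Σ) ≤ −3, orientable or not.

**Theorem A.** For every λ there is D such that every (λ,λ)-quasi-isometry 𝒞(N) → 𝒞(Σ) is within distance D of the map induced by a homeomorphism N → Σ. The homeomorphism is unique up to isotopy.

**Theorem B.** The same holds for quasi-isometries Mod(N) → Mod(Σ).

In particular, either quasi-isometry type determines N among such surfaces.

**Corollary C.**
1. The quasi-isometry groups of 𝒞(N) and Mod(N), and the abstract commensurator of Mod(N), are all naturally isomorphic to Mod(N).
2. Every finitely generated group quasi-isometric to Mod(N) has a homomorphism to Mod(N) with finite kernel and finite-index image.

Two ingredients are of independent interest.

**Theorem D.** For any connected finite-type surface Σ with χ(Σ) < 0, every isomorphism 𝒯(N) → 𝒯(Σ) is induced by a homeomorphism.

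**Theorem E.** The graph 𝒞(N) is one-ended, and its Gromov boundary is path connected.

Here *one-ended* means that for each bounded set B there is a bounded set B′ such that any two vertices outside B′ are joined by a path avoiding B. For g ≥ 5 and Σ = N, Theorem D is due to Irmak and Paris [IP1].

Theorem B does not extend to g+n ≥ 4, since Mod(N_{1,3}) is virtually a nonabelian free group. We do not treat the other three surfaces with g+n = 4.

### Method

A quasi-isometry has no evident extension to the orientation cover, so these results do not follow formally from the orientable ones. The orientable proofs also meet three obstacles.

* Some two-sided curves, and some disjoint pairs, lie in no multicurve of maximal twist rank. Top-dimensional flats do not see them.
* One-sided curves have no Dehn twists.
* Laminations with a closed one-sided leaf are open and dense [DN], which obstructs Gabai's general position argument.

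Sections 4, 5 and 6 deal with these in turn. Section 4 starts from the quasiflats theorem and the hinges of Behrstock–Hagen–Sisto [BHS21]. Section 6 adapts Wright's idea [Wr] of pushing paths outward with large subsurface projections. Section 7 follows the strategy of [RS].

## 2. Preliminaries

A *curve* is an isotopy class of simple closed curves bounding no disc, once-punctured disc or Möbius band. Edges of 𝒯 always record disjointness. When we cut a surface, we treat the new boundary components as punctures. We use the following standard facts.

**Small pieces** [Sc, K02]. A *skirt* is a copy of N_{1,2}. It has exactly two curves, both one-sided, and a finite mapping class group. The one-holed Klein bottle N_{2,1} has exactly one two-sided curve, its *core*. The twist about the core generates a finite-index subgroup of Mod(N_{2,1}). A *Klein boundary* is a curve bounding a one-holed Klein bottle.

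**Large pieces.** Call Y *large* if χ(Y) ≤ −2 or Y = S_{1,1}. Each component of the complement of a nonempty multicurve is large, a pair of pants, a skirt or N_{2,1}. A large surface carries independent pseudo-Anosov maps [Pe]. Hence any nonempty set of its curves invariant under a finite-index subgroup fills it, and 𝒯(Y) is infinite and is not a join. The link of z in 𝒯(Σ) is the join of the graphs 𝒯(Y), over the components Y of Σ−z.

Mapping class groups and curve stabilizers are finitely generated [K02].

**Top multicurves.** A maximal two-sided multicurve cuts a surface with n punctures into pants and s skirts, and has (3|χ|−n−s)/2 components. There is always one with s ≤ 1. Call these *top* multicurves, and let ν be their cardinality. Every nonseparating two-sided curve lies in a top multicurve, as does every curve bounding a twice-punctured disc.

**Connectivity.** We use three tools.

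* (C1) If a group acts transitively on the vertices of a graph, and each generator moves a base vertex within its component, then the graph is connected [Pu].
* (C2) Curves that become isotopic when some punctures are filled in are related by a sequence of *pushes* across one puncture at a time. Two-sided curves related by a push cobound a once-punctured annulus. One-sided curves related by a push lie in a once-punctured Möbius band.
* (C3) For g ≥ 2, Mod(N_{g,0}) is generated by the transposition u of the first two crosscaps and the twists about a_1,…,a_{g−1} and, if g ≥ 4, about b [K02, PS]. Here a_i passes once through crosscaps i and i+1, and b passes once through each of the first four. The map u preserves a_1. Among these curves only a_2 meets a_1, and it does so once.

We write A ∼ B if the sets A and B are at finite Hausdorff distance.

## 3. Subsurface projections

In Sections 3 and 4, N is any surface with χ(N) ≤ −3, and G = Mod(N) has a left-invariant word metric. Fix a finite filling set of curves μ₀ and put

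ℓ_g(a) = i(a, gμ₀).

For given g and R, only finitely many curves have ℓ_g ≤ R. Moving g a bounded distance changes ℓ_g by a bounded factor.

A *connected domain* is an annulus about a two-sided curve, or a large component of the complement of a possibly empty multicurve. The multicurve may have one-sided components. A *domain* is a nonempty set of pairwise disjoint connected domains. Nesting is inclusion and orthogonality is disjointness. As usual, an annulus about a boundary curve of Y is orthogonal to Y and is not nested in it.

**Proposition 3.1.** With these domains, G is a hierarchically hyperbolic space in the sense of [BHS19, Definition 1.1]. It has rank ν, and there are no ν+1 pairwise orthogonal domains. For each large domain Y, the image of G in the associated hyperbolic space is naturally quasi-isometric to 𝒞(Y).

In this statement 𝒞(S_{0,4}) and 𝒞(S_{1,1}) are Farey graphs.

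*Proof.* For orientable N this is [BHS19, Theorem 11.1]. Otherwise let S be the orientation cover and σ the deck involution. We deduce the axioms from those for S.

For a connected domain Y, choose a component Ỹ of its preimage. Associate to Y the space 𝒞(Ỹ), and let π_Y(g) be the subsurface projection of the preimage of gμ₀. This preimage is σ-invariant, so the choice of Ỹ is immaterial. To a disconnected domain associate a point. Relative projections are defined by lifting to S.

*Projections.* The maps π_Y are uniformly coarsely Lipschitz. If Y is orientable, π_Y is coarsely onto. Otherwise its image is at bounded Hausdorff distance from the set of lifts of curves of Y, because Y has finitely many types of arcs. Lifting is a quasi-isometric embedding 𝒞(Y) → 𝒞(Ỹ) by [MS, Lemma 6.3]. So the image is quasiconvex, and the last assertion holds.

*Relations.* Disjoint connected domains have disjoint lifts. Nested or transverse connected domains have a pair of lifts in the same relation. Thus consistency, bounded geodesic image and finite complexity are inherited from S. If U is nested in T, the maximal connected domains nested in T and orthogonal to U are pairwise disjoint, and they form the required container.

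Every domain contains a two-sided curve, and annular projections are unbounded. This gives the assertions about ν.

*Partial realization.* There are finitely many orbits of families of disjoint domains Y_j. So we can choose g with all ℓ_g(∂Y_j) uniformly bounded. The mapping classes supported in Y_j act coboundedly on π_{Y_j}(G) and preserve all these intersection numbers. Use them to adjust the nonannular coordinates of g, and then the annular ones.

For the two remaining axioms we need a claim.

*Claim. If a connected domain V of S is not a lift of a domain of N, then π_V(G) has uniformly bounded diameter.*

Suppose V is transverse to σV. By symmetry, d_V(g, ∂σV) = d_{σV}(g, ∂V), and the consistency inequality bounds one of these numbers.

Otherwise V and σV are equal or disjoint. Then V covers a Möbius band, a skirt or N_{2,1}. In the first case σ exchanges the ends of the quasi-line 𝒞(V), so invariant sets of bounded diameter lie in a bounded set. In the other two cases, the mapping class group of the quotient preserves a finite nonempty set of curves and has finitely many orbits of arcs and curves. Every arc or curve therefore has bounded intersection with that set. This proves the claim.

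*Uniqueness.* If d_Y(g,g′) is bounded for all domains of N, the claim bounds it for all domains of S. So the lifts of g and g′ are at bounded distance in Mod(S). Lifting has finite kernel, so g and g′ are at bounded distance in G.

*Large links.* For disconnected W, use its components. Let W be connected and let E be large. Consider the proper connected subdomains V of W̃ with d_V(g,g′) ≥ E that are maximal with this property. By the claim, they are lifts of proper subdomains of W.

The large links axiom for S places them inside O(d_W(g,g′)+1) proper subdomains T_i. By [BHS19, Lemma 2.5], if sufficiently many subdomains of T_i have projection distance at least E, then one of them is properly nested in a subdomain of T_i with projection distance at least E. By maximality, each T_i therefore contains boundedly many of our V. Their images in N satisfy the axiom for W. ∎

In particular G has hierarchy paths: any two points are joined by a path projecting to a uniform unparametrized quasigeodesic in every domain [BHS19, §4]. We use the axioms of uniqueness and bounded geodesic image freely. Combining the latter with the Lipschitz property of projections gives:

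> **(BGI)** If every vertex of a quasigeodesic path in 𝒞(N) cuts a proper connected domain Y, then its projection to Y has diameter bounded in terms of the quasigeodesic constants.

This remains true if consecutive curves are allowed to meet once.

## 4. Quasi-isometries act on two-sided curves

Let G′ = Mod(Σ), where χ(Σ) ≤ −3, and let f: G → G′ be a (λ,λ)-quasi-isometry. Rank is a quasi-isometry invariant [BHS21, §1], so both surfaces have the same ν ≥ 2.

**Proposition 4.1.** There is an isomorphism φ: 𝒯(N) → 𝒯(Σ) such that for every R there is R′ = R′(R,λ) with

(∗) ℓ_g(a) ≤ R ⟹ ℓ_{f(g)}(φa) ≤ R′.

### 4.1 Orthants

We recall some terms from [BHS21, §§4–5]. A *standard orthant* is a product of ν hierarchy rays in the factors belonging to pairwise orthogonal domains U_1,…,U_ν, where the i-th ray has unbounded projection to U_i. That ray determines a *hinge* (U_i, p_i) with p_i ∈ ∂𝒞(U_i). We call U_i the *support* of the hinge. The annulus about a carries two *opposite* hinges (a,+) and (a,−), represented by twist rays.

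Let 𝒦 be the simplicial complex whose maximal simplices are the hinge sets of standard orthants. A *quasiflat* is the image of a quasi-isometric embedding of ℝ^ν. Proposition 3.1 lets us apply two results.

* Every quasiflat is at finite Hausdorff distance from a finite union of standard orthants [BHS21, Theorem A].
* The coarse intersection of two standard orthants is the face spanned by their common hinges; see [BHS21, Lemma 4.12].

The second statement can also be seen directly. An orthant has bounded projection to each domain other than its supports. So a point of one orthant that is near another has bounded coordinates along the hinges they do not share. Conversely, the factor belonging to a support has rank one and is hyperbolic, so rays defining the same hinge stay at bounded distance.

A finite subcomplex K ⊂ 𝒦 thus determines a union of faces |K| ⊂ G up to ∼. The class of |K| determines K, and intersections correspond to coarse intersections.

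Call K *flat* if |K| ∼ Q for a quasiflat Q. Call it *closed* if it is a finite intersection of flat subcomplexes. Then f induces an inclusion-preserving bijection f_* between closed subcomplexes, with f(|K|) ∼ |f_*K|.

In a flat subcomplex, every codimension-one face lies in at least two maximal simplices. Otherwise, rescaling about points far out in the middle of that face would give a bi-Lipschitz homeomorphism between ℝ^ν and a half-space.

### 4.2 Regular curves

Call a curve *regular* if it lies in a top multicurve and is not a Klein boundary. A top multicurve is *regular* if all its curves are. A vertex of 𝒦 is *regular* if it is (a,±) with a regular, and a maximal simplex is *regular* if all its vertices are. For a two-sided multicurve μ, let A_μ be the group generated by its twists.

**Lemma 4.2.** Each regular curve lies in a regular multicurve. Each face of a regular simplex is closed.

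*Proof.* Suppose a top multicurve μ contains a Klein boundary q. It also contains the core b. The component of N−(μ∖q) containing q has χ = −2 and has both sides of b in its boundary. Replace q by a two-sided curve in this component separating the two sides of b. The new curve is nonseparating in N. Repeating this proves the first assertion.

Now let μ be regular and a ∈ μ. The component of N−(μ∖a) containing a is not N_{2,1}, so it is large. It contains a two-sided curve a′ crossing a. For either sign ε, the set

A_{μ∖a} · ( {T_a^{εk} : k ≥ 0} ∪ {T_{a′}^k : k ≥ 0} )

is a quasiflat, since its coordinates are coarsely recovered from the annular projections to μ and a′. Its coarse intersection with A_μ is a half-flat. Intersecting these half-flats gives every face. ∎

**Lemma 4.3.** If a closed subcomplex contains a nonregular vertex u, then it contains opposite regular vertices (b,±) such that the annulus about b is orthogonal to the support of u.

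*Proof.* Suppose the support U of u is nonannular. It cannot contain two disjoint two-sided curves, so χ(U) ≥ −2 > χ(N). Hence U has a two-sided boundary curve b. If instead U is an annulus, its curve is a Klein boundary, and we let b be the core of the Klein bottle.

In both cases, every connected domain orthogonal to U is equal or orthogonal to the annulus about b. There are no ν+1 orthogonal domains, so every maximal simplex containing u contains (b,+) or (b,−).

In a flat subcomplex containing u, take such a simplex. The face opposite its vertex (b,ε) lies in a second maximal simplex, which must contain (b,−ε). So every closed subcomplex containing u contains both (b,±). If b is itself a Klein boundary, apply the argument again to (b,+). ∎

It follows that the regular vertices are exactly the minimal nonempty closed subcomplexes. So f_* restricts to a bijection on regular vertices. It takes the regular vertices of a closed K onto those of f_*K.

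**Lemma 4.4.** There is a bijection φ between the regular curves of N and Σ such that f(A_a) ∼ A_{φa}. It takes regular multicurves μ to regular multicurves, with f(A_μ) ∼ A_{φμ}.

*Proof.* Let e = vw be an edge of a regular simplex. We first show that f_*v and f_*w are not opposite.

Suppose they are (b,±). The set |f_*e| is quasi-isometric to a quadrant, so f_*e has a further vertex u, necessarily nonregular. By Lemma 4.3, the support of u lies in a component Y of Σ−b. This component is large, because b is not a Klein boundary.

Mapping classes supported in Y fix (b,±) and give u an infinite orbit. So one of them moves f_*e to a different closed subcomplex with the same regular vertices. Pulling back, we obtain a closed subcomplex e′ ≠ e whose only regular vertices are v and w. By Lemma 4.3 it has no other vertices. Since |e′| is quasi-isometric to a quadrant, e′ = e, a contradiction.

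Now let Δ be a regular simplex. Then f_*Δ has exactly ν regular vertices, no two opposite. By Lemma 4.3 it has no others. Its realization is quasi-isometric to a ν-dimensional orthant, so it is a regular simplex.

For a regular vertex v, let lk(v) be the set of faces Δ∖v, where Δ ranges over regular simplices containing v. Opposite vertices have the same lk. Conversely, suppose lk(a,ε) = lk(a′,ε′). Then a′ misses every other curve that lies in a regular multicurve with a. Those curves meet every large component of N−a and are invariant under the stabilizer of a, so they fill those components. The other components are pants or skirts. Hence a′ = a.

So f_* preserves opposite pairs, and this defines φ. The assertion about A_μ follows because A_μ is a union of regular orthants. ∎

### 4.3 Uniform bounds

The next lemma is a standard top-dimensional argument; compare [BHS21, §4].

**Lemma 4.5.** For every κ there is L with the following property. If Q is a (κ,κ)-quasiflat and Q ∼ A_μ for a top multicurve μ, then ℓ_g(μ) ≤ L for all g ∈ Q.

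*Proof.* There are finitely many orbits of multicurves, so fix μ. It suffices to bound sup_{g∈Q} d(g, A_μ).

If there is no bound, take a sequence of counterexamples, rescale by these suprema, and base at points almost attaining them. In the resulting asymptotic cone Z we obtain bi-Lipschitz copies Q and F of ℝ^ν. The flat Q lies within distance 1 of F, and some q ∈ Q has d(q,F) = 1.

The group is coarse median of rank ν [BHS21, §2]. Hence Z is bi-Lipschitz to a CAT(0) space whose compact subsets have dimension at most ν [Bo13, Bo16, Bo18]. By [Kl, Theorem A], H_{ν+1}(Z,U) = 0 for every open U. Since Z is contractible, H_ν(U) = 0.

There are Lipschitz retractions of Z onto Q and onto F. Take a large disc B ⊂ Q about q, its retracted image in F, and the geodesic cylinder between their boundaries. These form a ν-cycle ζ which agrees with B within distance 3/4 of q.

Let U be the union of the open ε-neighbourhood of Q and the set {x : d(x,q) > 1/2}. Map the first set to S^ν by retracting to Q and collapsing the complement of a small disc about q. For small ε this extends to U by a constant map on the second set. The resulting map has degree ±1 on ζ, contradicting H_ν(U) = 0. ∎

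*Proof of Proposition 4.1.* Let a be regular and ℓ_g(a) ≤ R. There are finitely many possibilities for g⁻¹a, so a lies in a regular μ with ℓ_g(μ) bounded in terms of R. Then f(A_μ g) is a quasiflat with uniform constants. Lemmas 4.4 and 4.5 give (∗) for regular curves. The same holds for a quasi-inverse of f.

For a finite set F of two-sided curves, let G_F be its pointwise stabilizer. Let F^⊥ be the set of two-sided curves having zero intersection with F. The set {g : ℓ_g(F) ≤ R} is a finite union of right cosets of G_F. Therefore

f(G_F) ∼ G′_{φF} whenever F consists of regular curves.

We also note the following. If G_F is quasi-isometric to ℤ^k, then no component complementary to the subsurface filled by F is large. In that case F^⊥ is a multicurve whose twists generate a finite-index subgroup of G_F, so |F^⊥| = k.

For a two-sided curve q, put Â_q = ⟨T_q, T_b⟩ if q is a Klein boundary with core b, and Â_q = ⟨T_q⟩ otherwise. No two of these groups are commensurable. We extend φ by showing that f(Â_q) ∼ Â_{φq} for some curve φq.

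Let q be nonregular, hence separating. Each large side of q contains a nonseparating two-sided curve or a curve bounding a twice-punctured disc. So regular curves fill each large side. Choose a finite set F of regular curves that does so. Then G_F ∼ Â_q. There are two cases.

* *The curve q is not a Klein boundary.* Then (φF)^⊥ = {q′}. The curve q′ is not a Klein boundary, since its core would also lie in (φF)^⊥. Put φq = q′.
* *The curve q is a Klein boundary with core b.* Then (φF)^⊥ = {φb, q′}. Suppose q′ is not a Klein boundary. By the cases already treated, f⁻¹(Â_{q′}) ∼ Â_s for some s that is not a Klein boundary. A power of T_s lies in Â_q, so s = b and q′ = φb, which is false. Thus q′ is a Klein boundary, and its core is φb. Put φq = q′.

Applying the same construction to f⁻¹ shows that φ is a bijection.

If ℓ_g(q) ≤ R, we can choose F with ℓ_g(F) bounded in terms of R. Then f(g)⁻¹φF has finitely many possibilities, and φq lies in the finite set (φF)^⊥. This proves (∗) for all two-sided curves.

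Finally, for two-sided a and q, we have i(a,q) = 0 exactly when ℓ_g(a) is bounded for g ∈ Â_q. By (∗), both φ and φ⁻¹ preserve disjointness. ∎

## 5. Recovering one-sided curves

From now on N is nonorientable with χ(N) ≤ −3. We prove Theorem D for an isomorphism φ: 𝒯(N) → 𝒯(Σ). For a one-sided curve c, let L(c) be the set of two-sided curves disjoint from c.

**Lemma 5.1.** Suppose χ(Σ) ≤ −3. Suppose that for each one-sided c there is a one-sided c′ with φL(c) ⊂ L(c′), and likewise for φ⁻¹. Then φ is induced by a homeomorphism.

*Proof.* The set L(c) fills N−c, so c is the only curve missing all of it. Hence c ↦ c′ is a bijection and φL(c) = L(c′).

If c and d are disjoint one-sided curves, then L(c)∩L(d) = 𝒯(N−c−d). This set is nonempty, and none of its members misses all the others. If c and d intersect and L(c)∩L(d) is nonempty, then it contains a boundary curve of the subsurface filled by c∪d, and that curve misses all the others.

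So φ extends to an isomorphism 𝒞(N) → 𝒞(Σ) preserving sidedness. The genus is the maximal number of disjoint one-sided curves, and the genus and ν determine the number of punctures. Thus Σ ≅ N, and the Atalan–Korkmaz theorem applies. ∎

We induct on ν. The surfaces N_{1,4} and N_{2,3} are treated directly.

### 5.1 The surface N_{1,4}

There are two types of two-sided curves. A curve of type P surrounds an arc joining two punctures. A curve of type Q surrounds a one-sided loop at a puncture. Distinct curves are disjoint exactly when their arcs or loops are disjoint, endpoints included. Any two Q curves intersect.

A *chain* is an embedded path of three arcs a, e, b through the four punctures. It gives a 5-cycle in 𝒯(N), consisting of a, e, b and the boundaries of neighbourhoods of a∪e and e∪b.

*Every 5-cycle comes from a chain.* Adjacent P curves use complementary pairs of punctures. This rules out 5-cycles with at most one Q curve. So, after numbering the punctures, the cycle is (a, b, q_1, e, q_4). Here a, e, b join the pairs 12, 23, 34, and q_i is a loop at i.

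Realize all these by geodesics and cut along q_1. We obtain a disc with punctures 2, 3, 4. Initial segments α of a and β of q_4 are disjoint arcs from 2 and 4 to its boundary. In this disc, b is the unique arc from 3 to 4 missing α, and e is the unique arc from 2 to 3 missing β. So b and e meet only at 3. Symmetrically, a and e meet only at 2. Thus a, e, b is a chain, and q_1 and q_4 are as described.

*Identifying Σ and the types.* For a vertex z, define a graph F_z on its link by joining x and y when x, z, y are consecutive in a 5-cycle. If z has type Q, then F_z is the Farey graph of a thrice-punctured disc, and each edge lies in exactly two triangles. The same is true at every vertex of 𝒯(S_{0,5}) ≅ 𝒯(S_{1,2}) [Lu].

If z has type P, its large side is N_{1,3}. Draw three lines u, v, w in the projective plane, and put the three holes in three of the four triangles. Each pair of lines bounds one bigon containing two holes. This gives curves x_{uv}, x_{uw}, x_{vw}.

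The curves x_{uv} and x_{uw} are Farey neighbours in the four-holed sphere complementary to u. So they lie in a 5-cycle with z inside N−u ≅ S_{0,5}. By symmetry, the three curves span a triangle of F_z. Since x_{vw} crosses u, the edge x_{uv}x_{uw} lies in at least three triangles.

The surfaces with ν = 2 are S_{0,5}, S_{1,2}, N_{2,2}, N_{3,1} and N_{1,4}. We have just excluded the first two as candidates for Σ. The next two have a Klein boundary of valence one, whereas 𝒯(N) has only infinite valences. So Σ ≅ N, and φ preserves types.

*One-sided curves.* A chain misses exactly one one-sided curve c. If x, z, y are consecutive in its 5-cycle and z has type P, then x∪y fills the four-holed sphere in N−c−z. So x, z, y already determine c.

The braid group of the disc N−c acts transitively on the chains missing c. It is generated by the half-twists about the arcs of any one chain. Each such half-twist fixes a P vertex of the 5-cycle and both its neighbours. Hence the images under φ of all 5-cycles in L(c) determine the same one-sided curve c′. These cycles cover L(c), so Lemma 5.1 applies.

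### 5.2 The surface N_{2,3}

There are four types of vertices.

| Type | Curve | Link |
|---|---|---|
| C | nonseparating | 𝒯(S_{0,5}), which is connected and not a join |
| P | bounds a twice-punctured disc | 𝒯(N_{2,2}), which has edges and isolated vertices |
| B | Klein boundary | the cone on an infinite edgeless graph |
| Q | bounds a once-punctured Möbius band | 𝒯(N_{1,3}), which is infinite and edgeless |

The image of a B curve must have N_{2,1} on one side, and S_{0,4}, S_{1,1} or N_{1,3} on the other. So Σ is N_{2,3}, N_{4,0} or N_{3,2}. The second has a vertex with finite link. The third has a vertex with link 𝒯(N_{1,4}), which by §5.1 is not in the table. Thus we may take Σ = N, and φ preserves types.

Let a have type C. After composing with a homeomorphism, φa = a. By [K99, Lu], φ is induced on the link of a by a homeomorphism of N−a ≅ S_{0,5}. This homeomorphism preserves B curves, so it preserves the pair of holes coming from a. It preserves both boundary orientations or reverses both, so it descends to N. We may therefore assume that φ fixes the star of a pointwise.

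Let b be a C neighbour of a. On the link of b, φ is induced by a homeomorphism of N−b. It preserves the pair of holes coming from b, fixes a, and fixes every curve in the four-holed sphere of N−a−b. So it equals T_a^{k(b)} for some integer k(b).

If two C neighbours b and b′ are disjoint, some P curve misses both and crosses a. Hence k(b) = k(b′).

The C neighbours of a span a connected graph. Indeed, they are the curves separating the two ends of a thrice-punctured annulus. Each is a translate, under the annular braid group, of one of two fixed disjoint curves, and each standard generator of that group fixes one of the two.

So k is constant. After composing with T_a^{−k}, φ fixes the stars of all C neighbours of a. Repeat the argument at such a neighbour b. The exponent is now zero, because the star of a contains curves crossing b.

By (C2), the C curves span a connected graph. So φ fixes all their stars, and hence all curves of types C, P and B. A Q curve is determined by the P curves disjoint from it. Thus φ is the identity.

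### 5.3 The inductive step

Assume N is neither of these two surfaces. Call a two-sided curve z *admissible* if either

* it is nonseparating with nonorientable complement, or
* it bounds a twice-punctured disc and χ(N) ≤ −4.

The large component Y_z of N−z is then nonorientable, has χ ≤ −3, and has smaller ν. The link of z is 𝒯(Y_z), which is not a join. By induction, φ is induced on this link by a homeomorphism h_z from Y_z onto a component of Σ−φz.

Admissible curves exist, so Σ is nonorientable with χ(Σ) ≤ −3. If Σ is N_{1,4} or N_{2,3}, we are done by considering φ⁻¹. Otherwise the argument below applies to φ⁻¹ as well. It remains to verify the hypothesis of Lemma 5.1 for φ.

Fix a one-sided curve c. Call admissible curves z, z′ ∈ L(c) *compatible* if Y_z and Y_{z′} both contain an essential connected subsurface Z ⊃ c with χ(Z) ≤ −2. In that case h_z(c) = h_{z′}(c). Indeed, both homeomorphisms take Z to the subsurface filled by φ𝒯(Z). In that subsurface, only one one-sided curve misses φ𝒯(Z−c).

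In each case below we give a nonempty family 𝒜 ⊂ L(c) of admissible curves that is connected under compatibility. Then c′ = h_z(c) is independent of z ∈ 𝒜. Moreover, φw ∈ L(c′) whenever w ∈ L(c) has zero intersection with some member of 𝒜.

**Case 1: g ≥ 4, or g = 3 and N−c is orientable.** Let 𝒜 consist of the curves of one-holed tori in N−c. Two such curves meeting once are compatible: take Z to be the complement of the torus they fill.

The family 𝒜 is connected under the relation of meeting once. After all holes of N−c are filled in, this follows from (C1), using (C3) or Lickorish's generators. Two members related by a push meet a common third member once, so (C2) completes the argument.

Every w ∈ L(c) misses some member of 𝒜. Either w ∈ 𝒜, or N−c−w contains a one-holed torus, or w separates N−c into two nonorientable pieces one of which has genus two. In the last case use a Klein bottle core in that piece.

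**Case 2: n ≥ 3 and χ(N) ≤ −4.** Let 𝒜 consist of the curves in L(c) bounding twice-punctured discs in N. Two of them lying in a common thrice-punctured disc disjoint from c are compatible.

The surface braid group of N−c acts transitively on 𝒜. It is generated by the standard half-twists σ_i and by motions of the last puncture, which can be chosen to avoid the standard arc joining the first two. Only σ_2 moves that arc, and it does so inside a thrice-punctured disc. So (C1) applies.

For each w ∈ L(c), some component of N−c−w contains two punctures of N. Hence w misses a member of 𝒜.

**Case 3: N = N_{3,2} and N−c ≅ N_{2,3}.** This is the only remaining case. Let 𝒜 consist of the C curves of N−c. Since N_{2,1} has a unique two-sided curve, they are related by pushes across the two punctures of N. Curves related by a push are compatible: take Z to be the complement of the punctured annulus.

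This handles every w ∈ L(c) except those of type Q in N−c. For such a w, choose a finite set F of P curves of N−c filling its large side. Then φF ⊂ L(c′). In 𝒯(N), the set F^⊥ is either {w} or {w,b}, where in the second case w is a Klein boundary with core b.

Suppose c′ crosses φw. Then both lie in one component complementary to the subsurface filled by φF. Since (φF)^⊥ is finite, this component is a one-holed Klein bottle with core φw. Its boundary must be φb. But the link of a Klein boundary is a join, while the link of b is 𝒯(N_{1,4}). This contradiction shows that φw ∈ L(c′).

Theorem D follows. ∎

**Proof of Theorem B (existence).** Let φ be given by Proposition 4.1. By Theorem D it is induced by a homeomorphism. Using that homeomorphism to identify Σ with N, we may assume φ is the identity.

Fix a finite filling set F of two-sided curves. Since ℓ_g(gF) does not depend on g, (∗) bounds ℓ_{f(g)}(gF) in terms of λ. So f(g)⁻¹gF has finitely many possibilities. The stabilizer of F is finite, so f(g)⁻¹g lies in a finite set depending only on λ. ∎

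## 6. The curve graph is one-ended

Define a graph X of one-sided curves as follows.

* If g ≥ 2, the vertices are the one-sided curves with nonorientable complement, and edges record disjointness.
* If g = 1, the vertices are all one-sided curves, and two are adjacent if they lie in a once-punctured Möbius band.

The group G acts transitively on the vertices of X.

**Lemma 6.1.** X is connected, and so is X−z for every vertex z.

*Proof for g = 1.* Connectedness is (C2). Neighbours of z correspond to arcs from a puncture to the boundary of the disc N−z, and the braid group permutes them transitively. Let x_1 and x_2 be the standard pushes of z across the first and second punctures. Each standard generator, suitably oriented, fixes x_1 or takes it to x_2.

Both x_1 and x_2 are adjacent to the curve obtained by pushing z across both punctures. That curve differs from z in mod 2 homology, since n ≥ 3. By (C1), all neighbours of z lie in one component of X−z.

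*Proof for g ≥ 2.* In the closed surface, each generator in (C3) takes the core of the first crosscap to itself or to a disjoint curve. Two vertices related by a push lie in a once-punctured Möbius band with nonorientable complement, so they have a common neighbour. By (C1) and (C2), X is connected.

The neighbours of z are the one-sided curves in N−z. Suppose two of them, x and y, meet at least twice. Take a subarc of y between consecutive intersection points. It closes up with the two subarcs of x to give two simple curves whose mod 2 classes sum to that of x. One of these is one-sided. It meets x at most once, and it meets y fewer than i(x,y) times. By induction it suffices to join x and y in X−z when they meet exactly once.

In that case a neighbourhood of x∪y is a two-holed projective plane. If its complement contains a one-sided curve other than z, that curve is a common neighbour. Otherwise the complement consists of a Möbius band with core z and an orientable surface R with χ(R) < 0.

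Let w be a curve that crosses x∪y only at the point x∩y and closes up along an essential arc of R. It is one-sided, it misses z, and it meets each of x and y once. Since the arc cuts no disc off R, the components of N−(x∪w) and N−(y∪w) containing z are not Möbius bands. So each contains another one-sided curve. This joins x to w and w to y in X−z. ∎

We need one elementary observation.

> **Shadowing.** Let a finitely generated group H act on a connected graph with finitely many orbits of edges and finitely generated vertex stabilizers. Fix a vertex u. Then any path from hu to h′u is followed, within a uniform distance, by the orbit of a path from h to h′ in the Cayley graph of H.

To see this, express each edge of the path as a translate of one of finitely many edges. Successive translating elements differ by an element of one of finitely many vertex stabilizers, up to a finite set of corrections. Write that element as a word in generators of the stabilizer.

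We prove one-endedness by induction on g. For z ∈ X put Y = N−z, so that χ(Y) ≤ −3. If g = 1, then Y = S_{0,n+1} and 𝒞(Y) is one-ended by [RS, Proposition 4.1]. If g ≥ 2, then 𝒞(Y) is one-ended by induction.

Add the edges of X to 𝒞(N); this changes distances by at most a factor of two. Fix o ∈ X, and let ht(v) be the distance from o to v in the enlarged graph.

**Lemma 6.2.** Let x and y be X-neighbours of z, with ht(x), ht(y) ≥ ht(z) = r. Then x and y are joined by a path in X whose interior vertices have height at least r+1. The path can be chosen within a uniform distance of z.

*Proof.* Let H be the stabilizer of z. It has finitely many orbits of neighbours of z. By Lemma 6.1, we can fix finitely many paths in X−z joining representatives of these orbits to one another and to their images under generators of H. All paths below lie in the union of the H-translates of these paths, so they stay uniformly close to z.

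*Step 1: joining distant neighbours.* The only curve not cutting Y is z. By (BGI), there is a bounded set B ⊂ 𝒞(Y) such that every geodesic from o to a curve w ≠ z projecting outside B passes through z. Such a w has height at least r+1.

Let h, h′ ∈ H be such that hx and h′y project sufficiently far from B. Since 𝒞(Y) is one-ended, their projections can be joined far from B. Shadow that path in H, and replace each step by a translate of one of our fixed paths. This joins hx to h′y in X−z with projection outside B, hence at height at least r+1.

*Step 2: reaching distant neighbours.* Choose h ∈ H with d_Y(x,hx) as large as we wish, and an embedded path x = w_0, w_1, …, w_m = hx in X−z. Let Z be the large component of N−(x∪z).

If g ≥ 2, the only curves not cutting Z are x and z. If g = 1, there is also the boundary q of their punctured Möbius band. Every neighbour of q is equal or adjacent to z in the enlarged graph, and q ≠ o, so ht(q) ≥ r. In both cases, all curves not cutting Z have height at least r.

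Let p ∈ H be supported in Z and pseudo-Anosov there. Each w_i with i ≥ 1 cuts Z. For large k, (BGI) forces a geodesic from o to p^k w_i to pass through a curve not cutting Z. Thus ht(p^k w_i) ≥ r+1 for all i ≥ 1.

The translated path starts at x and ends at p^k hx. Since p fixes x and Y, we have d_Y(x, p^k hx) = d_Y(x, hx). So its endpoint projects as far out in 𝒞(Y) as we wish.

Apply Step 2 to x and to y, and join the two endpoints by Step 1. ∎

**Proof of Theorem E.** Take two vertices of X of height at least R and a path in X joining them. While the path has minimum height less than R, replace a lowest vertex using Lemma 6.2. Each replacement reduces the number of vertices at that height. So we reach a path of height at least R throughout. Every curve is uniformly close to X, so 𝒞(N) is one-ended. This completes the induction.

For the boundary we iterate, as in [Wr]. Given ξ, η ∈ ∂𝒞(N), shadowing gives a bi-infinite path γ_0 in X converging to them. Obtain γ_{r+1} from γ_r by replacing its finitely many vertices of height r. Then γ_r has height at least r throughout.

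Parametrize these paths by [0,1], with endpoints ξ and η, so that γ_{r+1}(t) is uniformly close to γ_r(t). The Gromov product of these two points at o is at least r−O(1). So the γ_r converge uniformly, in a visual metric on the Gromov bordification, to a path in the boundary from ξ to η. ∎

## 7. Rigidity of the curve graph

Fix base curves o in N and o′ in Σ, and a pseudo-Anosov element p ∈ G. The sequence p^k o is a quasigeodesic in 𝒞(N).

**Lemma 7.1.** Let ψ: 𝒞(N) → 𝒞(Σ) be a (λ,λ)-quasi-isometry. There is a coarsely Lipschitz map f: G → G′ with d(f(g)o′, ψ(go)) bounded. All constants depend only on λ and the surfaces.

*Proof.* Put α^± = p^{±k}o, with k to be chosen. For g ∈ G, choose y^± ∈ G′ such that ℓ_{y^±}(ψ(gα^±)) is uniformly bounded. Join y^− to y^+ by a hierarchy path. By stability of quasigeodesics, this path contains a point f(g) with

d(f(g)o′, ψ(go)) ≤ D_0,

where D_0 does not depend on k.

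Let s be a generator of G. By the uniqueness axiom, it suffices to bound d_W(f(g), f(gs)) over all connected domains W of Σ. For W = Σ we already have a bound independent of k. Bounded geodesic image then gives D_1, also independent of k, such that d_W is bounded whenever d(∂W, ψ(go)) > D_1.

Choose r so large that the following holds for every g. The ψ-image of any path outside the ball B(go,r), with consecutive images joined by geodesics, stays more than D_1+2 from ψ(go).

By one-endedness, choose k so that all the curves α^± and sα^±, as s ranges over the generators, can be joined to one another outside B(o,r). Fix finitely many such paths, and translate them by g.

If d(∂W, ψ(go)) ≤ D_1, the images of these paths have bounded length and all their vertices cut W. So the four curves ψ(gα^±) and ψ(gsα^±) have uniformly close projections to W. By the defining property of hierarchy paths, f(g) projects near a geodesic joining the projections of the first two, and f(gs) projects near a geodesic joining those of the last two. Hence d_W(f(g), f(gs)) is bounded. ∎

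The lemma also holds with the surfaces exchanged, since 𝒞(Σ) is one-ended by Theorem E or by [RS].

**Lemma 7.2.** If u: G → G is coarsely Lipschitz and d(u(g)o, go) is bounded, then d(u(g), g) is bounded in terms of these constants. The same holds for G′.

*Proof.* Fix a large k. For any proper connected domain W, one of the two elements g′ = gp^{±k} has g′o far from ∂W. Bounded geodesic image then bounds d_W(g′, u(g′)). The Lipschitz property bounds d_W(g, g′) and d_W(u(g), u(g′)). So d_W(g, u(g)) is bounded for every W, and the uniqueness axiom applies. ∎

**Proof of Theorem A (existence).** Apply Lemma 7.1 to ψ and to a quasi-inverse. By Lemma 7.2, the two resulting maps are coarse inverses. So f is a quasi-isometry with constants depending only on λ. By Theorem B it is uniformly close to the isomorphism induced by a homeomorphism h. Then ψ(go) is uniformly close to h(go), and the orbit Go is coarsely dense in 𝒞(N). ∎

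**Uniqueness in Theorems A and B.** Suppose h ∈ G moves every curve a bounded distance. By Lemma 7.2, left multiplication by h is at bounded distance from the identity of G. Conjugation by h is at bounded distance from left multiplication by h, so it suffices to treat this situation.

In it, h has a finite conjugacy class, so it commutes with a power of every Dehn twist. It therefore fixes every two-sided curve. It then fixes every set L(c), and hence every curve. By the Atalan–Korkmaz theorem, h = 1. ∎

**Proof of Corollary C.** The statements about quasi-isometry groups are Theorems A and B.

An isomorphism α between finite-index subgroups of G is a quasi-isometry, so it is close to left multiplication by a unique h. The identity α(xy) = α(x)α(y) and uniqueness give hx = α(x)h. So α is conjugation by h.

Finally, a finitely generated group Λ quasi-isometric to G quasi-acts on G properly and coboundedly, with uniform constants. Theorem B assigns to each element of Λ a unique left multiplication at uniformly bounded distance from it. Uniqueness makes this assignment a homomorphism Λ → G. Properness makes its kernel finite, and coboundedness makes its image of finite index. ∎
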